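# Single-variable kinetics of active Brownian particles with small inertia: a corrected equation and error bounds for all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the elimination of velocity for a one-dimensional particle with Rayleigh friction and small mass $\mu$. The Fokker–Planck-type equation proposed for this system by Goldobin *et al.* lacks a drift term of order $\mu$, so its barrier-crossing rates are wrong by a finite factor even as $\mu\to0$. We give a corrected equation, valid also at finite activity. We prove that, for all times, the smoothed distribution function of the particle is enclosed between two solutions of this equation whose drifts differ by $O(\mu^2)$. This order is sharp. In any confining potential, including a multi-well one, the error is $O(\mu^{3/4})$ uniformly in time. For the stationary state we also remove the weak-force restriction. The moment chain closes on one weighted moment, which yields the flux and the well populations to any order.

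## I. Introduction

Under strong friction, a Brownian particle can be described by its coordinate alone. For linear friction, this reduction and its corrections in the mass are classical [1,2]. Active particles have nonlinear friction and no Gibbs equilibrium [3]. In one dimension their drift and diffusion are known exactly when the force is constant [4,5].

For a variable force, Goldobin, Klimenko, Tyulkina, Kostin and Smirnov [6] considered the Langevin equation

$$\mu\ddot\varphi+\alpha\dot\varphi+\beta\dot\varphi^3=F(\varphi,t)+\sigma\xi(t),\tag{1}$$

where $\beta>0$ and $\xi$ is Gaussian noise with correlation $2\delta(t-t')$. By a formal expansion they obtained, for the density $w_0$ of the coordinate,

$$\partial_tw_0+\partial_\varphi\Big[\frac{\gamma_1\sqrt\mu}{\sigma\sqrt\beta}Fw_0\Big]=\frac{G_2\mu}{\beta}\,\partial_\varphi^2w_0,\tag{2}$$

with $\gamma_1=0.67597\ldots$ and $G_2=0.48749\ldots$. This is one of the two main results of Ref. [6]. The other concerns phase oscillators with linear friction and is not addressed here.

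The accuracy of such an equation is delicate. Its effective temperature is proportional to $\sqrt\mu$, so crossing a barrier takes a time of order $\exp(c/\sqrt\mu)$. Small errors in the drift are exponentiated, and finite-time limit theorems do not control them.

In this paper we correct Eq. (2) and prove bounds that survive on these time scales. We also extend the stationary theory to forces beyond the range allowed in Ref. [6].

Section II sets up the scaling and the auxiliary problem in velocity. Section III treats the time evolution (Results 1 and 2), and Sec. IV the stationary state (Result 3). Earlier work is discussed in Sec. V. Section VI applies the results to drift, barrier crossing and ratchet transport, and Sec. VII concludes. Technical derivations are in the Appendices.

## II. Kinetic description of a particle with Rayleigh friction

### A. Scaling

The natural units of velocity, force, time and length are

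$$v_*=\Big(\frac{\sigma^2}{\mu\beta}\Big)^{1/4},\qquad F_*=\beta v_*^3,\qquad \tau=\frac{\mu}{\beta v_*^2},\qquad \ell=v_*\tau\propto\mu^{5/4}.$$

Put $u=\dot\varphi/v_*$, $f=F/F_*$ and $s=t/\tau$. In the time $s$, the generator of process (1) is $\hat A_f+\ell u\partial_\varphi$, where

$$\hat A_f=\partial_u^2+(f-V')\partial_u,\qquad V=\frac{u^4}4+\frac{au^2}2,\qquad a=\frac\alpha\sigma\sqrt{\frac\mu\beta}.\tag{3}$$

We write $\langle\cdot\rangle_f$ for the average with weight $\pi_f\propto e^{fu-V}$, and omit the subscript when $f=0$.

Throughout, $\beta$ and $\sigma$ are fixed, $\mu$ is sufficiently small, and $|a|\le A$ for an arbitrary fixed $A$. Reference [6] corresponds to $a\to0$ and $f\to0$. Positive constants $C$ and $c$ may depend on $A$ and on the stated bounds for the force. They never depend on $\mu$ or on time.

### B. Auxiliary problem in velocity

Let $\nu=(1+u^2)^{1/2}$. We use two Banach spaces:

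- $\mathcal H$ consists of continuous functions with finite norm $\sup|h|/\nu$.
- $\mathcal X$ consists of $C^2$ functions with $\theta(0)=0$ and finite norm $\sup(\nu^2|\theta'|+|\theta''|/\nu)$.

Elements of $\mathcal X$ are bounded:

$$|\theta(u)|\le C\|\theta\|\min(1,|u|).\tag{4}$$

Let $W'=u^3+O(\nu)$ be continuous and $h\in\mathcal H$. Then $\theta''-W'\theta'=-h$ has a solution in $\mathcal X$ if and only if $\int he^{-W}du=0$. The solution is unique and is given by

$$\theta'=e^{W}\int_u^\infty he^{-W}dv=-e^{W}\int_{-\infty}^uhe^{-W}dv.\tag{5}$$

Indeed, for large $u$ and $v\ge u$ we have $|h(v)|\le Cu^{-2}W'(v)$, so the first form gives $|\theta'|\le Cu^{-2}$. The second form does the same at $-\infty$. For any other solution, $\theta'$ grows like $e^W$ at one end at least. When $W$ is even, $\theta$ has the parity of $h$.

In particular, $\hat A_0\chi=-u$ has an odd solution $\chi\in\mathcal X$, with

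$$\chi'=\frac{\sqrt\pi}{2}\,e^{(u^2+a)^2/4}\operatorname{erfc}\frac{u^2+a}{2}.$$

Integrating by parts, we obtain two expressions for each of the transport coefficients:

$$m(a)=\langle u^2\rangle=\langle\chi'\rangle,\qquad D(a)=\langle u\chi\rangle=\langle\chi'^2\rangle.\tag{6}$$

Appendix C shows that $m(0)=\gamma_1$ and $D(0)=G_2$.

## III. Corrected Smoluchowski equation

In this section $F$ is smooth and is bounded together with all its derivatives. It is either $2\pi$-periodic in $\varphi$, with arbitrary time dependence, or static and not necessarily periodic. The coordinate is taken on the line. The particle starts at $\varphi_0$ with any velocity.

The equation we justify is

$$\partial_tw+\partial_\varphi\Big[\frac{m(a)\sqrt\mu}{\sigma\sqrt\beta}Fw\Big]=\frac{D(a)\mu}{\beta}\,\partial_\varphi^2w.\tag{7}$$

Let $Y_t$ be the corresponding diffusion started at $\varphi_0$. We compare random positions $X$ through the smoothed distribution function

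$$S(y;X)=\mathbb E\big[1+e^{-(X-y)/(d\sqrt\mu)}\big]^{-1},$$

where $d>0$ is any fixed number. The smoothing width is much smaller than the width $\mu^{1/4}$ of the distribution in a potential well.

### A. Elimination of velocity

By rescaling time and multiplying Eq. (1) by a constant, we may take $\beta=\sigma=1$. Put $\epsilon=\mu^{1/2}$, $\eta=\mu^{3/4}$ and $x=\varphi/\epsilon$. In the time $t$, the generator becomes

$$\hat G=\eta^{-2}\hat A_0+\eta^{-1}\hat B,\qquad \hat B=u\partial_x+F\partial_u.$$

Fix a final time $T$ and a number $|\delta|\le1$. Let $\psi$ solve

$$\psi_t+D\psi_{xx}+b\psi_x=0,\qquad b=mF+\delta,\tag{8}$$

with $\psi(x,T)=g(x)=[1+e^{-(x-y)/d}]^{-1}$.

The key estimate, proved in Appendix A, concerns $q=\psi_x$:

$$0<q\le C,\qquad|\partial_x^j\partial_t^kq|\le Cq\quad(j+2k\le4).\tag{9}$$

It is uniform in $T$, $y$, $\delta$ and $\mu$. It will let us absorb every remainder into the drift $\delta$.

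Consider the corrected test function

$$\Psi=\psi+\eta\Psi_1+\eta^2\Psi_2+\eta^3\Psi_3+\eta^4K\vartheta q,$$

where $K$ is a constant, $\Psi_1=\chi q$, and

$$\begin{aligned}\hat A_0\Psi_2&=(D-u\chi)q_x+(m-\chi')Fq,\\ \hat A_0\Psi_3&=-\hat B\Psi_2-\partial_t\Psi_1,\\ \hat A_0\vartheta&=\langle\nu\rangle-\nu.\end{aligned}$$

All three equations are solvable in $\mathcal X$. For the first, this follows from Eq. (6), and $\Psi_2$ is even in $u$. The right side of the second is then odd and has zero mean. The third has zero mean by construction.

The function $\Psi_3$ is a sum of fixed elements of $\mathcal X$ multiplied by $q_{xx}$, $(Fq)_x$, $Fq_x$, $F^2q$ and $q_t$.

In $(\partial_t+\hat G)\Psi$ the terms of orders $\eta^{-1}$ and $\eta$ cancel. The term of order $\eta^0$ is $\psi_t+Dq_x+mFq=-\delta q$. Hence

$$(\partial_t+\hat G)\Psi=-\delta q+\eta^2\big[K(\langle\nu\rangle-\nu)q+\mathcal R\big],$$

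$$\mathcal R=\partial_t\Psi_2+\hat B\Psi_3+\eta\,\partial_t\Psi_3+\eta K\hat B(\vartheta q)+\eta^2K\vartheta q_t.$$

By Eqs. (4) and (9), $|\mathcal R|\le C_1(1+|K|\eta)\nu q$, with $C_1$ independent of $K$ and $\delta$.

Choose $K=2C_1$ and $\delta=K\langle\nu\rangle\eta^2$. Once $K\eta\le1$, we have

$$(\partial_t+\hat G)\Psi\le0\quad\text{for all }x,\ u\text{ and }t\le T.\tag{10}$$

Reversing the signs of $K$ and $\delta$ reverses this inequality.

### B. Two-sided bound for all times

The function $\Psi$ is bounded. By Eq. (10) and Itô's formula, it is therefore a supermartingale along trajectories of Eq. (1).

Moreover, $|\Psi-\psi|\le C\eta q$ and $|q_x|\le Cq$. These give, for every $u$,

$$\psi(x-C\eta,t)\le\Psi(x,u,t)\le\psi(x+C\eta,t).$$

Using the left inequality at time $T$ and the right one at time $0$, we obtain

$$\mathbb E\,g(x_T-C\eta)\le\psi(x_0+C\eta,0).$$

The opposite choice of signs gives the matching lower bound. In the variable $\varphi$, the drift $\eta^2$ becomes $\mu^2$ and the shift $\eta$ becomes $\mu^{5/4}$. We have proved the following.

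**Result 1.** *There is a constant $C$ with the following property. Let $Y^\pm$ be the diffusions of Eq. (7) with the drift changed by $\pm C\mu^2$, started at $\varphi_0\pm C\mu^{5/4}$. For every initial state, every $y$ and every $t\ge0$,*

$$S(y+C\mu^{5/4};Y_t^-)\le S(y;\varphi_t)\le S(y-C\mu^{5/4};Y_t^+).\tag{11}$$

No stability or mixing assumption is needed. The bound has no additive remainder, so it also constrains exponentially small probabilities.

### C. Error of the corrected equation

Both $S(y;\varphi_t)$ and $S(y;Y_t)$ lie between the outer terms of Eq. (11). Since $q\le C$, the shifts contribute at most $C\eta$ to the gap between these terms. It remains to bound the change of $\psi(x_0,0)$ as $\delta$ runs over $|\delta|\le C\eta^2$.

For any force, Girsanov's formula and Pinsker's inequality bound this change by $C\eta^2\sqrt T$. For a static force much more is true.

Let $P_t$ and $\tilde P_t$ be the transition densities of the diffusions with coefficient $D$ and drifts $b$ and $-b$. Differentiating Eq. (8) in $x$ shows that $q(x,t)=\int g'(z)\tilde P_{T-t}(z,x)\,dz$. Duhamel's formula then gives

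$$\partial_\delta\psi(x_0,0)=\int dz\,g'(z)\int dx\,I(x,z),\qquad I(x,z)=\int_0^TP_t(x_0,x)\,\tilde P_{T-t}(z,x)\,dt.\tag{12}$$

We now bound $I$ independently of the barriers. Let $G_\lambda$ and $\tilde G_\lambda$ be the Laplace transforms of $P_t(x,x)$ and $\tilde P_t(x,x)$. Let $\phi_\pm$ be the positive increasing and decreasing solutions of $D\phi''+b\phi'=\lambda\phi$, and put $k_\pm=|\phi_\pm'/\phi_\pm|$ at the point $x$. Then

$$G_\lambda=\frac1{D(k_++k_-)},\qquad \tilde G_\lambda=\frac{1}{\lambda(k_+^{-1}+k_-^{-1})}.\tag{13}$$

The first formula is the usual jump condition. For the second, the transform of $\tilde P_t(x,\cdot)$ is proportional to $\phi_+'$ on the left of $x$ and to $-\phi_-'$ on the right. It is continuous and has total mass $1/\lambda$.

Equation (13) implies $\lambda G_\lambda\tilde G_\lambda\le1/(4D)$.

A diffusion on the line with static drift is reversible. By the spectral theorem, $P_t(x,x)$ and $\tilde P_t(x,x)$ therefore decrease in $t$. Splitting their convolution at its midpoint gives, for every $r>0$,

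$$\begin{aligned}\int_0^rP_t(x,x)\tilde P_{r-t}(x,x)\,dt&\le\frac4r\int_0^{r/2}P_t(x,x)\,dt\int_0^{r/2}\tilde P_t(x,x)\,dt\\&\le\frac{4e}{r}\,G_{1/r}\tilde G_{1/r}\le\frac eD.\end{aligned}$$

Applying the strong Markov property to both diffusions at their first visits to $x$, we find

$$I(x,z)\le\frac eD\,\Pr\{\text{the diffusion started at }x_0\text{ visits }x\text{ by time }T\}.\tag{14}$$

Thus $\partial_\delta\psi(x_0,0)$ is at most $e/D$ times the mean length of the visited interval. If all the diffusions are driven by the same noise, they stay between $Y^-$ and $Y^+$. This length is then at most $R(T)/\epsilon$, where

$$R(t)=\mathbb E\Big[\max_{t'\le t}Y^+_{t'}-\min_{t'\le t}Y^-_{t'}\Big].$$

Finally, suppose the force is confining. Then $b\operatorname{sgn}x\le-c$ for $|x|\ge x_1$, where we may take $|x_0|\le x_1\le C/\epsilon$. By Eq. (14), the region $|x|\le x_1+1$ contributes at most $C/\epsilon$ to Eq. (12).

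For $x>x_1+1$, the strong Markov property at $x_1$ and reversibility give

$$\sup_tP_t(x_0,x)\le e^{-c(x-x_1)/D}\sup_tP_t(x,x_1)\le Ce^{-c(x-x_1)/D}.$$

The last step uses the standard bound on transition densities for a bounded drift.

The reversed drift is at least $c$ on $[x,\infty)$. Its own $k_-$ is therefore at least $c/D$, and the first formula in Eq. (13) yields $\int_0^\infty\tilde P_t(z,x)\,dt\le1/c$. So the right tail contributes $O(1)$ to Eq. (12), and likewise the left tail.

Hence $\partial_\delta\psi(x_0,0)\le C/\epsilon$ for all $T$. Since $\eta^2/\epsilon=\mu$, we obtain the following.

**Result 2.** *The error $\mathcal E(t)=\sup_y|S(y;\varphi_t)-S(y;Y_t)|$ satisfies these bounds.*

*(a) For every force admitted in this section, $\mathcal E(t)\le C(\mu^{3/4}+\mu^{3/2}\sqrt t)$.*

*(b) For a static force, $\mathcal E(t)\le C(\mu^{3/4}+\mu R(t))$.*

*(c) For a static force with $F\operatorname{sgn}\varphi\le-c$ at large $|\varphi|$, and $\varphi_0$ in a fixed bounded set,*

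$$\sup_{t\ge0}\mathcal E(t)\le C\mu^{3/4}.\tag{15}$$

In case (b), the error is controlled by the distance travelled, however long the travel takes. Case (c) places no restriction on the number or shape of the wells.

## IV. Moment closure for a force of finite strength

Now let $f(\varphi)$ be static and $2\pi$-periodic, with bounds on $f$ and its derivatives that do not depend on $\mu$. This includes forces $F\sim F_*$, which are excluded in Ref. [6]. Fix any order $N\ge2$.

### A. Construction of the weight

Appendix B establishes three facts about the nonlinear problem

$$\hat A_f\chi_0+u(1+p_0\chi_0)=0.\tag{16}$$

1. It has a solution $(p_0,\chi_0)\in\mathbb R\times\mathcal X$ that is smooth in $(f,a)$ and has $\chi_0'>0$. At $f=0$ this solution is $(0,\chi)$.
2. The function $p_0(f)$ is odd, and $p_0'(0)=-m/D$.
3. The map $(p',\theta)\mapsto(\hat A_f+p_0u)\theta+p'u\chi_0$ is an isomorphism from $\mathbb R\times\mathcal X$ onto $\mathcal H$.

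The first fact and compactness give $u\chi_0\ge c\min(u^2,|u|)$. Together with Eq. (4), this yields

$$|u\theta|\le C\|\theta\|\,u\chi_0\qquad\text{for all }\theta\in\mathcal X.\tag{17}$$

For $1\le j<N$, the third fact defines $(p_j,\chi_j)$ at each $\varphi$ by

$$(\hat A_f+p_0u)\chi_j+p_ju\chi_0=-u\partial_\varphi\chi_{j-1}-u\sum_{i=1}^{j-1}p_i\chi_{j-i}.$$

For $0\le j<N$, define $(\kappa_j,\theta_j)\in\mathbb R\times\mathcal X$ by

$$\hat A_f\theta_j-\kappa_ju\chi_0=-\delta_{j0}-u\partial_\varphi\theta_{j-1}+u\sum_{i<j}\kappa_i\chi_{j-i},\qquad\theta_{-1}=0.$$

The solvability condition of Sec. II B fixes $\kappa_j$, because $\langle u\chi_0\rangle_f>0$. Each coefficient depends smoothly on the local values of $f$ and its derivatives.

Summing over $j<N$, put

$$p=\sum\ell^jp_j,\qquad \mathcal D^{-1}=\sum\ell^j\kappa_j,\qquad \mathsf X=\sum\ell^j\chi_j,\qquad\Theta=\sum\ell^j\theta_j.$$

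By Eq. (17), $u\mathsf X$ lies between $u\chi_0/2$ and $2u\chi_0$ for small $\ell$.

Every term left uncancelled by the recursions equals $u$ times an element of $\mathcal X$ with norm $O(\ell^N)$. Applying Eq. (17) again, we find, uniformly in $u$ and $\varphi$,

$$\begin{aligned}(\hat A_f+\ell u\partial_\varphi)\mathsf X&=-u-[p+O(\ell^N)]\,u\mathsf X,\\ (\hat A_f+\ell u\partial_\varphi)\Theta&=-1+[\mathcal D^{-1}+O(\ell^N)]\,u\mathsf X.\end{aligned}\tag{18}$$

Both remainders are bounded by multiples of the same nonnegative weight $u\mathsf X$. This is what closes the moment chain.

### B. Closed equation for the weighted moment

Let $\rho(\varphi,u)$ be a stationary probability density on the circle. Itô's formula for $u^2$ shows that its fourth velocity moment is finite.

For $Q=1$, $\mathsf X$ or $\Theta$, test stationarity against $Q$ times a smooth function of $\varphi$. In the sense of distributions, this gives

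$$\ell\,\partial_\varphi\int uQ\rho\,du=\int\rho\,(\hat A_f+\ell u\partial_\varphi)Q\,du.$$

With $Q=1$, we find that $J=\int u\rho\,du$ is constant. The physical probability flux is $v_*J$.

Introduce $w_0=\int\rho\,du$, $n=\int u\mathsf X\rho\,du$ and $n_1=\int u\Theta\rho\,du$. Then $|n_1|\le Cn$, and Eq. (18) gives

$$\ell n'+\tilde p\,n=-J,\qquad \tilde p=p+O(\ell^N),\tag{19}$$

$$w_0=[\mathcal D^{-1}+O(\ell^N)]\,n-\ell n_1'.\tag{20}$$

Equation (19) is a scalar linear equation. With $\tilde\Phi=\ell^{-1}\int_0^\varphi\tilde p$, all its periodic solutions have the form

$$n=c_0\int_\varphi^{\varphi+2\pi}e^{\tilde\Phi(y)-\tilde\Phi(\varphi)}dy,\qquad J=\ell c_0\big(1-e^{\tilde\Phi(2\pi)}\big).$$

Integrating Eq. (20) over a period fixes $c_0$ through $\int n/\mathcal D=1+O(\ell^N)$.

Replacing $\tilde\Phi$ by $\Phi=\ell^{-1}\int_0^\varphi p$ changes every exponent by $O(\ell^{N-1})$. All the integrands are positive, so the resulting error is a relative one. Multiplying Eq. (20) by an observable and integrating by parts completes the proof of the next statement.

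**Result 3.** *Let $w$ be the stationary solution of*

$$\partial_sw=\ell\,\partial_\varphi\big[\ell\,\partial_\varphi(\mathcal Dw)+p\,\mathcal Dw\big],\tag{21}$$

*that is,*

$$w=\frac1{Z\mathcal D}\int_\varphi^{\varphi+2\pi}e^{\Phi(y)-\Phi(\varphi)}dy,$$

*with $Z$ fixed by normalization. Then $n=\mathcal Dw\,[1+O(\ell^{N-1})]$ at every point, and*

$$J=\frac\ell Z\,[1+O(\ell^{N-1})]\,\big[1-e^{\Phi(2\pi)+O(\ell^{N-1})}\big].\tag{22}$$

*For every periodic $C^1$ function $g$,*

$$\Big|\int g\,(w_0-w)\,d\varphi\Big|\le C\int\big(\ell^{N-1}|g|+\ell|g'|\big)\,w\,d\varphi.\tag{23}$$

To obtain the population of a well, take $g=1$ around it and let $g$ vary only where $w$ is exponentially smaller than in that well. Equation (23) then gives the population with relative error $O(\ell^{N-1})$, even when the population is exponentially small.

## V. Comparison with earlier results

The quadrature for $D(a)$ is due to Lindner [4], and a constant bias was treated by Lindner and Nicola [5]. We do not claim the coefficients (6) as new.

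Reference [6] introduced the moment analysis of Eq. (1) in a variable force, together with the scaling used here. Its first-order correction is computed with $F$ set to zero. That step discards the mixed term proportional to $\alpha F$, which appears in Eq. (24) below.

Corrected test functions are a standard tool of diffusion approximation [7,8], and time-uniform approximations have been obtained recently [9]. In the usual setting, the limiting equation does not depend on the small parameter. Here it does, and its relaxation time can be exponentially long. Estimates (9) and (14) deal with this difficulty. Their derivations use Siegmund duality [10] and a one-sided estimate in the manner of Oleinik [11].

The eigenvalue that defines $p_0$ is the Hamiltonian of Freidlin's large-deviation theory for averaging [12]. Prefactors for related systems have been derived by WKB methods [13], by formal projection [14], and rigorously for certain piecewise deterministic processes [15]. For Rayleigh friction, escape was studied in Ref. [16] and a ratchet effect in Ref. [17].

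The moment $n$ is analogous to the $K$-integral of radiative transfer [18]. We know of no earlier counterpart of bounds (11) and (15), or of the all-order closure (19), for system (1).

## VI. Application to drift and barrier crossing

### A. Constant force

For constant $F$, the long-time velocity is exactly $v_*\langle u\rangle_f$. At fixed $\alpha$ and $F$, its expansion is

$$v_*\langle u\rangle_f=\frac{m(a)\sqrt\mu}{\sigma\sqrt\beta}F+\frac{1-3\gamma_1^2}{6}\,\frac{\mu^2F^3}{\sigma^4\beta}+o(\mu^2).$$

The cubic coefficient, also found in Ref. [6], is nonzero. By the law of large numbers, the margin $C\mu^2$ in Result 1 cannot be replaced by $o(\mu^2)$.

Expanding $m(a)$ gives the drift of Eq. (7):

$$\frac{\gamma_1\sqrt\mu}{\sigma\sqrt\beta}F-\frac{1-\gamma_1^2}{2}\,\frac{\alpha\mu}{\sigma^2\beta}F+O(\mu^{3/2}).\tag{24}$$

The second term is absent from Eq. (2), although it has the same order as the diffusion term retained there.

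A packet has width of order $\sqrt{\mu t}$, and for $\alpha F\ne0$, Eq. (2) misplaces it by a distance of order $\mu t$. Equation (2) therefore fails at $t\sim\mu^{-1}$. By Result 2(a), Eq. (7) remains accurate for $t\ll\mu^{-3}$.

### B. Tilted periodic potential

Let $F=-U'$ be a fixed periodic force with positive mean and two zeros per period, both simple. Denote the well by $\varphi_s$, the next barrier by $\varphi_u$, and the barrier height by $\Delta U$.

We use Result 3 with $N=2$. Here $f=O(\mu^{3/4})$, $p_0=-(m/D)f+O(f^3)$, and $p_1=O(f')$. Therefore

$$\Phi=\frac mD\,\frac{\sqrt\beta}{\sigma\sqrt\mu}\,[U(\varphi)-U(0)]+O(\mu^{3/4}),\qquad \mathcal D=D+O(\mu^{3/4}).$$

Laplace's method applied to Eq. (22) gives

$$v_*J=\frac{m\sqrt\mu}{\sigma\sqrt\beta}\,\frac{\sqrt{|F'(\varphi_s)F'(\varphi_u)|}}{2\pi}\,\exp\Big[-\frac mD\frac{\sqrt\beta\,\Delta U}{\sigma\sqrt\mu}\Big]\,[1+O(\sqrt\mu)].$$

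Equation (2) gives the same expression with $a=0$. At fixed $\alpha$, the ratio of the true flux to that prediction tends to

$$\exp\big(-c_*\alpha\,\Delta U/\sigma^2\big),\qquad c_*=(m/D)'\big|_{a=0}\approx0.641.\tag{25}$$

The constant $c_*$ is evaluated in Appendix C.

For the force $F=0.5+1.8\sin\varphi$ used in Ref. [6], $\Delta U\approx2.17$. With $\alpha=-1$ and $\sigma=1$, Eq. (2) underestimates the flux by a factor of about $4$ as $\mu\to0$.

### C. Ratchet transport

For a fixed profile $f$ of zero mean, Eq. (2) predicts no flux. The true flux is nonzero for small $\ell$ whenever $\oint p_0(f)\,d\varphi\ne0$, by Eq. (22), and its sign is opposite to that of this integral.

Such profiles exist because $p_0$ is not linear (Appendix B). Choose $f_1,f_2>0$ with $p_0(f_1)/f_1\ne p_0(f_2)/f_2$. Then take a zero-mean profile with the two values $f_1$ and $-f_2$, and smooth it.

## VII. Conclusion

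We have replaced the formal reduction (2) by two reductions with proven accuracy.

*a. Time evolution.* Equation (7) holds at any bounded scaled activity $a$. Its drift is accurate to $O(\mu^2)$ for all times in the sense of Eq. (11), whereas that of Eq. (2) is in error at order $\mu$. In a confining potential, the error of the smoothed distribution function is $O(\mu^{3/4})$ throughout the metastable relaxation.

*b. Stationary state.* Equation (21) needs no weak-force assumption. It gives the flux and the well populations to any order in $\ell$, in the sense of Eqs. (22) and (23).

The results have limits. The time-dependent bounds concern distribution functions smoothed on the scale $\sqrt\mu$. For $F\sim F_*$ we claim only stationary properties. The constants are not uniform as $a\to-\infty$.

## Appendix A: Proof of estimate (9)

Put $r=T-t$. Then

$$q_r=Dq_{xx}+(bq)_x,\qquad q|_{r=0}=g',$$

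and $|\partial_x^jb|\le C\epsilon^j$. The logistic function satisfies $|g^{(j+1)}|\le Cg'$.

*Short times.* Let $X$ be the position at time $T$ of the diffusion associated with Eq. (8), started at $x$. Then

$$q=\mathbb E[g'(X)\Lambda],\qquad\Lambda=\partial_xX=\exp\int b_x\,dt>0.\tag{A1}$$

For $r\le1/\epsilon$, the function $\ln\Lambda$ and its $x$-derivatives are bounded by nonrandom constants. Differentiating Eq. (A1) gives $|\partial_x^jq|\le Cq$. The time derivatives are then bounded through the equation for $q$.

The same argument works on any finite interval, with a constant that depends on the interval. This justifies the maximum principles used below. We next bound $\zeta=q_x/q$ for all $r$.

*Static force.* The derivative $q_r$ solves the same equation as $q$. The initial inequality $|q_r|\le Cq$ therefore persists by comparison. Hence

$$D\zeta_x=-D\zeta^2-b\zeta+O(1)$$

on the whole line. If $|\zeta|$ exceeded a large constant anywhere, it would blow up at a finite $x$. So $|\zeta|\le C$.

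*Periodic force.* The period in $x$ is $L=2\pi/\epsilon$. Shifting $x$ by $L$ in Eq. (A1) shifts $X$ by $L$ and leaves $\Lambda$ unchanged. So $|\ln q(x+L)-\ln q(x)|\le L/d$. In other words, the mean of $\zeta$ over any period is at most $1/d$ in modulus.

Let $M(r)=\sup_x\max(-\zeta_x,0)$. Comparing $\zeta(x)$ with its means over the two adjacent periods gives

$$|\zeta|\le1/d+\pi M/\epsilon.\tag{A2}$$

The function $\omega=\zeta_x$ satisfies

$$\omega_r=D\omega_{xx}+(2D\zeta+b)\omega_x+2D\omega^2+2b_x\omega+b_{xx}\zeta+b_{xxx}.$$

The maximum principle and Eq. (A2) yield

$$\frac{dM}{dr}\le-2DM^2+C\epsilon M+C\epsilon^2\le-DM^2+C\epsilon^2.$$

Therefore $M\le C(\epsilon+1/r)$. For $r\ge1/\epsilon$, Eq. (A2) gives $|\zeta|\le C$. Shorter times were covered above.

*Higher derivatives.* For $r\ge1$, interior Schauder estimates [19] bound the derivatives in Eq. (9) by $C\sup q(x',r')$. The supremum is over $|x'-x|\le1$ and $r-1\le r'\le r$.

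The bound on $\zeta$ gives $q(x',r')\le Cq(x,r')$. Restarting Eq. (A1) at $r'$ gives

$$q(x,r)\ge c\,q(x,r')\,\mathbb E\,e^{-C|X-x|}\ge c\,q(x,r'),$$

where $X$ now denotes the position after the elapsed time $r-r'\le1$. This proves the derivative bounds.

Finally, $\int q\,dx\le1$ and $|\zeta|\le C$ imply $q\le C$.

## Appendix B: Solution of problem (16)

*Existence.* The operator $\hat A_f+pu$ is self-adjoint in $L^2(\pi_f)$. Its negative is unitarily equivalent to the Schrödinger operator with the confining potential

$$\mathcal U=\tfrac14(V'-f)^2-\tfrac12V''-pu.$$

Its top eigenvalue $H(p)$ is therefore simple and analytic in $p$, with a positive eigenfunction. By the variational principle, $H$ is convex and tends to $+\infty$ as $|p|\to\infty$. Being analytic, it is strictly convex.

Also, $H(0)=0$, and $H'(0)=\langle u\rangle_f$ has the sign of $f$. Thus for $f\ne0$ there is exactly one nonzero root $p_0$. Let $\phi$ be its eigenfunction, normalized by $\phi(0)=1$.

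For large $u_1$, the equation

$$\phi_1(u)=1+p_0\int_{u_1}^u\frac{dv}{\pi_f(v)}\int_v^\infty z\,\phi_1(z)\,\pi_f(z)\,dz$$

is a contraction in the supremum norm on $[u_1,\infty)$, by the estimate following Eq. (5). Its solution lies between $1/2$ and $2$ and solves the eigenvalue equation.

The second solution, $\phi_1\int(\pi_f\phi_1^2)^{-1}du$, is not in $L^2(\pi_f)$. So $\phi$ is a multiple of $\phi_1$ on this half-line. The same argument applies at $-\infty$, and $\phi$ is bounded above and below by positive constants.

Now $\chi_0=(\phi-1)/p_0$ solves Eq. (16), and

$$\pi_f\chi_0'=\int_u^\infty z\phi\,\pi_f\,dz=-\int_{-\infty}^uz\phi\,\pi_f\,dz.$$

The first form is positive for $u\ge0$ and the second for $u\le0$. Hence $\chi_0'>0$ and $\chi_0\in\mathcal X$. For $f=0$ we take $(p_0,\chi_0)=(0,\chi)$ and $\phi=1$.

*Linearization.* The substitution $\theta=\phi\tilde\theta$ turns

$$(\hat A_f+p_0u)\theta+p'u\chi_0=h$$

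into the problem of Sec. II B with $W=V-fu-2\ln\phi$. The solvability condition is $\langle\phi(h-p'u\chi_0)\rangle_f=0$. It determines $p'$ uniquely, since $u\chi_0>0$ for $u\ne0$. This proves the isomorphism.

*Smoothness.* The left side of Eq. (16) is a polynomial map of $(p_0,\chi_0,f,a)$ into $\mathcal H$. The implicit function theorem gives a smooth local branch of solutions.

Along this branch $1+p_0\chi_0$ stays positive, so $H(p_0)=0$. Averaging Eq. (16) gives

$$\langle u\rangle_f=-p_0\langle u\chi_0\rangle_f,$$

so $p_0$ vanishes only at $f=0$. The branch is thus the solution constructed above. The same identity gives $p_0'(0)=-m/D$. The symmetry $(u,f)\to(-u,-f)$ shows that $p_0$ is odd.

*Nonlinearity.* Suppose that $p_0=-kf$ for all $f$, so that $k=m/D>0$. For large $f$ the potential $\mathcal U$ would then be positive everywhere. Indeed, the term $kfu$ dominates $V''$ when $f^{1/3}/2\le u\le2f^{1/3}$, and the squared term dominates elsewhere. This contradicts $H(p_0)=0$.

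## Appendix C: Constants at $a=0$

At $a=0$ we have $m=2\Gamma(3/4)/\Gamma(1/4)=\gamma_1$ and $\langle u^4\rangle=1$. Hence

$$m'(0)=-\tfrac12(1-\gamma_1^2).$$

Put $z=u^2/2$. The known identity

$$\operatorname{erfc}^2z=\frac4\pi\int_0^1\frac{e^{-z^2(1+y^{-2})}}{1+y^2}\,dy$$

can be checked by differentiating in $z$. It gives

$$\chi'^2e^{-V}=\int_0^1\frac{e^{-z^2/y^2}}{1+y^2}\,dy.$$

Rescaling $z$ by $y$, we find $\langle z^j\chi'^2\rangle=\langle z^j\rangle I_{j+1/2}$, where $I_k=\int_0^1y^k(1+y^2)^{-1}dy$. The integrals we need are elementary:

$$I_{\pm1/2}=\frac{\pi/2\mp\ln(1+\sqrt2)}{\sqrt2},\qquad I_{3/2}=2-I_{-1/2}.$$

Thus $D(0)=I_{1/2}=0.487495\ldots$. The integral $\langle\chi'^2\rangle$ is the one that defines $G_2$ in Ref. [6], so $D(0)=G_2$.

Let $Z_0=\int e^{-V}du$. At $a=0$ we have $\partial_a\chi'=z\chi'-1/2$ and $\partial_aV=z$. Therefore

$$\partial_a(Z_0m)=-\tfrac12Z_0,\qquad \partial_a(Z_0D)=Z_0\big(\langle z\chi'^2\rangle-m\big)=-\tfrac12Z_0\,mI_{-1/2}.$$

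It follows that

$$c_*=\frac{\gamma_1^2I_{-1/2}}{2G_2^2}-\frac1{2G_2}\approx0.641.$$

## References

1. G. Wilemski, J. Stat. Phys. **14**, 153 (1976).
2. C. W. Gardiner, *Handbook of Stochastic Methods*, 2nd ed. (Springer, 1997).
3. P. Romanczuk, M. Bär, W. Ebeling, B. Lindner, and L. Schimansky-Geier, Eur. Phys. J. Spec. Top. **202**, 1 (2012).
4. B. Lindner, New J. Phys. **9**, 136 (2007).
5. B. Lindner and E. M. Nicola, Eur. Phys. J. Spec. Top. **157**, 43 (2008).
6. D. S. Goldobin, L. S. Klimenko, I. V. Tyulkina, V. A. Kostin, and L. A. Smirnov, *Kinetic description of one-dimensional stochastic dynamics with small inertia*, arXiv:2510.08502.
7. G. C. Papanicolaou, D. W. Stroock, and S. R. S. Varadhan, *Martingale approach to some limit theorems*, Duke Univ. Math. Ser. III (1977).
8. E. Pardoux and A. Yu. Veretennikov, Ann. Probab. **29**, 1061 (2001).
9. L. Xie and X. Zhang, *Uniform-in-time diffusion approximations for multiscale stochastic systems*, arXiv:2604.00692.
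10. D. Siegmund, Ann. Probab. **4**, 914 (1976).
11. O. A. Oleinik, Usp. Mat. Nauk **12**(3), 3 (1957).
12. M. I. Freidlin, Russ. Math. Surv. **33**(5), 117 (1978).
13. J. Newby and J. Chapman, *Metastable behavior in Markov processes with internal states*, arXiv:1304.6957.
14. V. Seinen, P. G. Bolhuis, D. Crommelin, S. Jabbari Farouji, and M. Mandjes, arXiv:2604.15826.
15. D. Le Peutrec, L. Michel, and B. Nectoux, arXiv:2202.01465.
16. P. S. Burada and B. Lindner, *Escape rate of an active Brownian particle over a potential barrier*, arXiv:1203.6814.
17. A. Sarracino, *Time asymmetry of the Kramers equation with nonlinear friction: fluctuation-dissipation relation and ratchet effect*, arXiv:1311.0638.
18. S. Chandrasekhar, *Radiative Transfer* (Oxford University Press, 1950).
19. N. V. Krylov, *Lectures on Elliptic and Parabolic Equations in Hölder Spaces* (AMS, 1996).
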